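\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Dipolar Induced Interactions and Towers of Bipolarons in Spin-Orbit Coupled Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two impurities in an ordinary three-dimensional Bose-Einstein condensate (BEC) attract through a Yukawa potential with a weak $r^{-7}$ Casimir tail. We show that Raman-induced spin-orbit coupling changes this law. A polaron at rest carries a permanent backflow, and two polarons in $d=2,3$ dimensions interact through an anisotropic dipolar potential proportional to $r^{-d}$. At any impurity-boson coupling, the dipole moment is the derivative of the single-polaron energy with respect to the condensate momentum. We evaluate it at weak coupling and find that it survives even if all interactions are spin independent. For that case the two-band interaction has three degenerate minima in momentum space, in place of the two reported earlier. In two dimensions the tail produces an infinite geometric tower of bipolarons, without any coupling threshold for bosonic impurities. Finally, for the two-dimensional Fr\"ohlich Hamiltonian with full retardation, we prove that an arbitrarily small spin dependence of the coupling binds two bosonic impurities against any finite-range repulsion.
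\end{abstract}

\maketitle

\section{Introduction}

A particle moving through a quantum medium deforms its surroundings and becomes a quasiparticle, the polaron. Ultracold gases allow this dressing to be tuned over a wide range, and polarons in a Bose-Einstein condensate (BEC) have been observed up to resonant coupling \cite{jorgensen,hu}. When the deformations around two impurities overlap, they give rise to an induced interaction \cite{paredes}, which may bind the pair into a bipolaron \cite{camacho,naidon}.

In a Galilean-invariant BEC this interaction falls off quickly. Exchange of one Bogoliubov excitation yields a Yukawa potential, and this form persists at large distance for strong coupling \cite{drescher}. Two-phonon exchange adds an $r^{-7}$ tail \cite{fujii}. A Coulomb law has recently been proposed for impurities that change their internal state by exchanging a magnon \cite{hiyane}. A BEC with spin-orbit coupling (SOC) \cite{lin} is not Galilean invariant, and its polarons have an asymmetric dispersion \cite{wang}. Yang, Ding, and Zhu \cite{yang} computed the induced interaction in this medium numerically, using band projection and a static ladder approximation. They found two roton minima in momentum space, oscillations in real space, and bipolarons with double-peaked wave functions at strong coupling. This leaves open what the interaction is at long distance, and whether SOC changes the conditions under which bipolarons exist.

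In this paper, we answer both questions analytically. The interaction has a dipolar $r^{-d}$ tail, whose strength at arbitrary coupling is fixed by a single-polaron quantity. In two dimensions the tail supports infinitely many bipolarons with an Efimov-like spectrum. We also prove a binding theorem that does not rely on the static approximation.

Parts of the mechanism are known in other systems. Backflow gives \emph{moving} $^3$He atoms in superfluid $^4$He a dipolar interaction \cite{bbp}. Pinned magnetic impurities in spin-orbit coupled superconductors induce supercurrents \cite{pershoguba} and interact through them as dipoles \cite{malshukov,lu}. An instantaneous, angle-dependent $r^{-2}$ potential from magnon exchange gives infinite series of two-hole states in antiferromagnets \cite{kuchiev,brugger}. What is new here is the permanent dipole of the Bose polaron and its evaluation, the resulting bipolaron spectrum, and the proof of binding with retardation.

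We proceed as follows. Section~\ref{sec:bec} collects the properties of the excitations. Section~\ref{sec:weak} gives the induced interaction at weak coupling, and Sec.~\ref{sec:strong} derives its tail at arbitrary coupling from effective field theory. Section~\ref{sec:bip} treats the bipolaron Schr\"odinger equation, Sec.~\ref{sec:proof} proves the binding theorem, and Sec.~\ref{sec:sum} summarizes the results and their limits.

\section{Excitations in spin-orbit coupled BEC}
\label{sec:bec}

We work at zero temperature and set $\hbar$, the boson mass and the recoil momentum to one, so that $E_r=1/2$. The bosons have the single-particle Hamiltonian
\begin{equation}
h(\bm k)=\tfrac12(\bm k-\hat{\bm x}\sigma_z)^2+\tfrac12\Omega\sigma_x ,
\end{equation}
with $0<\Omega<4E_r$, and a spin-independent contact repulsion $g>0$. We write $\varepsilon_q=q^2/2$ and $\int_{\bm q}=\int d^dq/(2\pi)^d$.

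It will be important to let the condensate momentum $Q\hat{\bm x}$ vary. Define
\begin{equation}
\Delta=\sqrt{4Q^2+\Omega^2},\qquad c=2Q/\Delta,\qquad s=\Omega/\Delta .
\end{equation}
The lower band has energy $\epsilon_-(Q)=(Q^2+1-\Delta)/2$ and slope $Q-c$. In the basis of the eigenspinors $|-\rangle,|+\rangle$ of $h(Q\hat{\bm x})$, the matrix $A(\bm q)=h(Q\hat{\bm x}+\bm q)-\epsilon_-(Q)$ is
\begin{equation}\label{eq:A}
A(\bm q)=\begin{pmatrix}\varepsilon_q+(Q-c)q_x&-sq_x\\-sq_x&\varepsilon_q+\Delta+(Q+c)q_x\end{pmatrix}.
\end{equation}
The plane-wave phase condenses at the band minimum $Q=k_m>0$, where $Q=c$, $\Delta=2$, $s=\Omega/4E_r$, and
\begin{equation}\label{eq:der}
\partial_Qc=s^2,\qquad\partial_Qs=-cs,\qquad\partial_Q\Delta=2c .
\end{equation}
We use these values unless $Q$ is displayed. The density $n=[\mu-\epsilon_-(Q)]/g$ is stationary in $Q$ at this point, and the phase stiffnesses are $\rho_x=nc^2$ and $\rho_\perp=n$ \cite{zhang}. Since
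\begin{equation}\label{eq:det}
d(\bm q)\equiv\det A(\bm q)=(\varepsilon_q+cq_x)^2+q_\perp^2 ,
\end{equation}
the non-negative matrix $A$ is singular only at $\bm q=0$ and at the roton momentum $-2k_m\hat{\bm x}$.

Let $A_e$ and $A_o$ be the even and odd parts of $A$ in $\bm q$, and let $\Pi=|-\rangle\langle-|$. With particle and hole amplitudes $X\pm Y$, normalized by $4X\cdot Y=1$, the Bogoliubov equations for both bands are
\begin{equation}\label{eq:bdg}
\begin{split}
EY&=(A_e+2gn\Pi)X+A_oY,\\
EX&=A_eY+A_oX .
\end{split}
\end{equation}
Their spectrum is well known \cite{martone,zheng}. We need two regularity properties of the positive branches $E_\nu(\bm q)$, $\nu=1,2$.

First, the branches do not cross if $gn\le4E_r$. Equation~(\ref{eq:bdg}) leads to $1+gn[\mathcal G(\bm q,E)+\mathcal G(-\bm q,-E)]=0$, with $\mathcal G=\langle-|(A-E)^{-1}|-\rangle$. For $q_x\ne0$ both poles of $\mathcal G$ have nonzero weight, so one root lies strictly between the eigenvalues of $A(\bm q)$ and one above them. For $q_x=0$ the branches are $\sqrt{\varepsilon_q(\varepsilon_q+2gn)}<\varepsilon_q+2$. Hence $E_\nu$ is positive, and $E_\nu$ and $X_\nu$ are smooth, for $\bm q\neq0$.

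Second, consider small $q$. The upper branch is gapped and smooth. For the phonon branch put $E=q\tilde E$, $X=q^{1/2}\tilde X$, $Y_-=q^{-1/2}\tilde Y_-$ and $Y_+=q^{3/2}\tilde Y_+$. Then Eq.~(\ref{eq:bdg}) becomes polynomial in $q$ and $\hat{\bm q}$, and at $q=0$ it has the simple root $\tilde E=[gn(1-s^2\hat q_x^2)]^{1/2}$. Therefore $E_1/q$ and $X_1/q^{1/2}$ are smooth functions of $(q,\hat{\bm q})$ down to $q=0$.

\section{Induced interactions at weak coupling}
\label{sec:weak}

An impurity of mass $M$ couples to the two spin components with strengths $g_\uparrow$ and $g_\downarrow$. The matrix elements of this coupling between $|-\rangle$ and $|\mp\rangle$ form the vector $\bm g=(g_0,g_1)$,
\begin{equation}
g_0=\frac{g_\uparrow+g_\downarrow}{2}+c\,\frac{g_\uparrow-g_\downarrow}{2},\qquad
g_1=s\,\frac{g_\uparrow-g_\downarrow}{2},
\end{equation}
and the vertex for emitting an excitation is $v_\nu(\bm q)=2\sqrt n\,\bm g\cdot X_\nu(\bm q)$. The static second-order interaction is
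\begin{equation}\label{eq:modesum}
V(\bm q)=-\sum_\nu\left[\frac{v_\nu^2(\bm q)}{E_\nu(\bm q)}+\frac{v_\nu^2(-\bm q)}{E_\nu(-\bm q)}\right].
\end{equation}
To evaluate it, we set $E=0$ in Eq.~(\ref{eq:bdg}), add the source $\sqrt n\,\bm g$ to the first line, and eliminate $Y$. This gives $\mathcal KX=-\sqrt n\,\bm g$ with $\mathcal K=A_e-A_oA_e^{-1}A_o+2gn\Pi$. A second impurity feels the potential $2\sqrt n\,\bm g\cdot X$, so
\begin{equation}\label{eq:V}
V(\bm q)=-2n\,\bm g^{T}\mathcal K^{-1}\bm g ,
\end{equation}
where
\begin{equation}\label{eq:K}
\begin{split}
\mathcal K_{11}&=\varepsilon_q+2gn-\frac{s^2q_x^2}{\varepsilon_q+2},\qquad
\mathcal K_{12}=\frac{2csq_x^2}{\varepsilon_q+2},\\
\mathcal K_{22}&=\varepsilon_q+2-\frac{s^2q_x^2}{\varepsilon_q}-\frac{4c^2q_x^2}{\varepsilon_q+2}.
\end{split}
\end{equation}
This is a compact static form of the density and spin response functions studied in Refs.~\cite{martone,liang}. Note that
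\begin{equation}\label{eq:par}
\begin{split}
\mathcal K-2gn\Pi&=A(\bm q)A_e^{-1}A(-\bm q)\\
&=2[A(\bm q)^{-1}+A(-\bm q)^{-1}]^{-1}.
\end{split}
\end{equation}
For $\bm q\ne0$ this matrix is positive definite except at $\pm2k_m\hat{\bm x}$. There its kernel is the spinor of the other band minimum, whose overlap with $|-\rangle$ is $s\neq0$. Thus $\mathcal K>0$ for all $\bm q\ne0$.

For spin-independent coupling, $g_\uparrow=g_\downarrow=g_{\rm IB}$, the determinant of Eq.~(\ref{eq:par}) gives
\begin{equation}\label{eq:three}
V(\bm q)=-g_{\rm IB}^2\left[g+\frac{d(\bm q)\,d(-\bm q)}{2n\,\varepsilon_q(\varepsilon_q+2)\mathcal K_{22}}\right]^{-1}.
\end{equation}
By Eq.~(\ref{eq:det}), $V\ge-g_{\rm IB}^2/g$, with equality precisely at $\bm q\to0$ and $\bm q=\pm2k_m\hat{\bm x}$. The interaction therefore has three exactly degenerate minima.

The two dominant roton minima of Ref.~\cite{yang} can be traced to the impurity vertex. After band projection one has $V=-ng_{\rm IB}^2\,\bm b^TK_B^{-1}\bm b$, where $K_B$ is the $2\times2$ Bogoliubov matrix and $\bm b$ contains the overlaps of the condensate spinor with the spinors at $k_m\hat{\bm x}\pm\bm q$. Equation~(22) of Ref.~\cite{yang} corresponds to $\bm b=(1,1)$. At the roton momentum one diagonal element of $K_B$ equals $gns^2$, so this choice yields $V\le-g_{\rm IB}^2/(gs^2)$. For $\Omega=2E_r$ that is at least four times the depth in Eq.~(\ref{eq:three}).

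The long-distance behavior is decided at $\bm q=0$, the only point where $V(\bm q)$ is not smooth. Because $\mathcal K_{22}\to2(1-s^2\hat q_x^2)$, the limit depends on direction:
\begin{equation}\label{eq:smallq}
V(\bm q)=-\frac{g_0^2}{g}-ng_1^2-\frac{D^2q_x^2}{\rho_xq_x^2+\rho_\perp q_\perp^2}+O(q^2),
\end{equation}
\begin{equation}\label{eq:D1}
D=\tfrac12ns^2(g_\uparrow-g_\downarrow).
\end{equation}
Let $G$ solve $-(\rho_x\partial_x^2+\rho_\perp\nabla_\perp^2)G=\delta(\bm r)$, and put $\kappa=\rho_x/\rho_\perp$. The third term of Eq.~(\ref{eq:smallq}) is the Fourier transform of $D^2\partial_x^2G$, which gives the tail
\begin{equation}\label{eq:tail}
V_{\rm tail}(\bm r)=
\begin{cases}
\dfrac{D^2}{4\pi\rho_\perp}\,\dfrac{2x^2-\kappa r_\perp^2}{(x^2+\kappa r_\perp^2)^{5/2}},&d=3,\\[3ex]
\dfrac{D^2}{2\pi\sqrt{\rho_x\rho_\perp}}\,\dfrac{x^2-\kappa y^2}{(x^2+\kappa y^2)^2},&d=2 .
\end{cases}
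\end{equation}
It is repulsive along the SOC direction and attractive across it.

\section{Induced interactions at arbitrary coupling}
\label{sec:strong}

Equation~(\ref{eq:tail}) is not restricted to weak coupling. We derive it again from the long-wavelength effective theory of a superfluid with impurities, in the spirit of Refs.~\cite{schecter,fujii} but without Galilean invariance. We assume that the phonon is the only gapless mode. We also assume that the polaron dispersion $\omega(\bm p;\mu,\bm Q)$, defined at fixed chemical potential and condensate momentum, has a nondegenerate minimum $\bm p_*$ that depends smoothly on $\mu$ and $\bm Q$.

A slowly varying phase $\phi$ is locally equivalent to a uniform condensate with $\mu-\partial_t\phi$ and $\bm Q+\nabla\phi$. To lowest order in gradients the Lagrangian is therefore
\begin{equation}\label{eq:L}
\begin{split}
\mathcal L={}&\int d^dr\,\mathcal P(\mu-\partial_t\phi,\bm Q+\nabla\phi)+\sum_j\bm p_j\cdot\dot{\bm r}_j\\
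&-\sum_j\omega(\bm p_j;\mu-\partial_t\phi,\bm Q+\nabla\phi)\big|_{\bm r_j},
\end{split}
\end{equation}
where $\mathcal P$ is the pressure. In equilibrium the bulk current $-\partial\mathcal P/\partial\bm Q$ vanishes, and $-\partial^2\mathcal P/\partial\bm Q\partial\bm Q$ is the stiffness tensor. For polarons at rest the leading $\phi$-dependent energy is
\begin{equation}\label{eq:Eeff}
\frac12\int d^dr\,[\rho_x(\partial_x\phi)^2+\rho_\perp(\nabla_\perp\phi)^2]+D\sum_j\partial_x\phi(\bm r_j),
\end{equation}
with
\begin{equation}\label{eq:D}
D=\frac{\partial}{\partial Q}\min_{\bm p}\omega(\bm p;\mu,Q\hat{\bm x}) .
\end{equation}
Transverse derivatives vanish by reflection symmetry. Minimizing Eq.~(\ref{eq:Eeff}) gives the backflow $\phi=D\sum_j\partial_xG(\bm r-\bm r_j)$ and the pair energy $D^2\partial_x^2G$. This is Eq.~(\ref{eq:tail}), now with the exact $D$ and the exact stiffnesses.

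The omitted terms are subleading by power counting. Each additional gradient costs a factor $1/r$. Terms nonlinear in $\nabla\phi$ renormalize the single-polaron parameters and otherwise contribute $r^{-2d}$, up to logarithms. Two-phonon exchange contributes $r^{-2d-1}$. Time derivatives of $\phi$, and hence retardation, carry at least one power of the polaron velocity.

By the Hellmann-Feynman theorem, $D$ is the net boson current $\langle\sum_i(p_{x}-\sigma_{z})_i\rangle$ that accompanies a polaron at rest in a large periodic box. In an ordinary BEC time reversal forces $D=0$. The plane-wave phase selects one of the two minima $\pm k_m$, and no remaining symmetry forbids the current. As a check, the first-order polaron energy is $ng_0(Q)$, and Eqs.~(\ref{eq:der}) and (\ref{eq:D}) reproduce Eq.~(\ref{eq:D1}).

We next show that $D\neq0$ also for the spin-independent model of Ref.~\cite{yang}. We work to order $g_{\rm IB}^2$ at the Bogoliubov level ($g\to0$ at fixed $gn$), with finite $M$ and a large healing length $\xi=(gn)^{-1/2}\gg1$. Since $\bm p_*=O(g_{\rm IB}^2)$, we may differentiate the energy at $\bm p=0$,
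\begin{equation}
\omega^{(2)}=-\sum_\nu\int_{\bm q}\frac{v_\nu^2}{E_\nu+q^2/2M}.
\end{equation}
The ultraviolet counterterm is proportional to $n$ and does not contribute to $D$. For $q\gg1/\xi$ the excitations are free particles, and the integrand is $ng_{\rm IB}^2/F$, where Eq.~(\ref{eq:A}) gives
\begin{equation}\label{eq:F}
F=\eta\varepsilon_q+(Q-c)q_x-\frac{s^2q_x^2}{\eta\varepsilon_q+\Delta+(Q+c)q_x}
\end{equation}
with $\eta=1+1/M$. For $q\ll1$ the medium is a scalar BEC with an anisotropic mass, drifting with velocity $Q-c$. The leading $Q$ derivative there comes from the Doppler shift, is odd in $\bm q$, and cancels. The even remainder is of order $(q^2+\xi^{-2})^{-1}$. Consequently
\begin{equation}\label{eq:D2}
D=-ng_{\rm IB}^2\left[\int_{q>1/\xi}\partial_QF^{-1}+O(\xi^{2-d})\right].
\end{equation}

In three dimensions the lower cutoff can be removed, and the integral is elementary for small $s$. The term of $1/F$ without $s^2$ has an odd derivative. The next term contributes $s^2J$, where $s^2=\Omega^2/4Q^2$ to this order and
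\begin{equation}
\begin{split}
J&=\int_{\bm q}\frac{q_x^2}{[\eta\varepsilon_q+(Q-1)q_x]^2[\eta\varepsilon_q+2Q+(Q+1)q_x]}\\
&=\frac{2Q}{\pi\eta}\int_0^1\frac{t(1-t)\,dt}{[4\eta Qt-(Q-1+2t)^2]^{3/2}} .
\end{split}
\end{equation}
Here $t$ is a Feynman parameter. A positive infrared regulator in the first bracket is understood, and is removed after differentiation. At $Q=1$,
\begin{equation}
\partial_Q(s^2J)=-\frac{s^2}{4\pi\eta}\int_0^1\frac{(1-t)\,dt}{t^{1/2}(\eta-t)^{3/2}}\left[1+\frac{3(\eta-1)}{2(\eta-t)}\right].
\end{equation}
The substitution $t=\eta\tau^2/(1+\tau^2)$ then yields
\begin{equation}\label{eq:D3d}
D=\frac{ng_{\rm IB}^2s^2}{2\pi\eta}\left[\arctan\sqrt M-\frac{\sqrt M}{(1+M)^2}\right].
\end{equation}
This is positive for every mass ratio. For equal masses $g_{\rm IB}=4\pi a_{\rm IB}$, and
\begin{equation}
D=\pi(\pi-1)\,n\,a_{\rm IB}^2\,(\Omega/4E_r)^2 .
\end{equation}
The model of Ref.~\cite{yang} thus has an $r^{-3}$ tail of order $a_{\rm IB}^4$, which is invisible in second-order perturbation theory.

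In two dimensions Eq.~(\ref{eq:D2}) is dominated by $1/\xi\ll q\ll1$, and $s$ need not be small. In this range $F\simeq F_0+cs^2q_x^3/2$, with $2F_0=(\eta-s^2)q_x^2+\eta q_y^2$, and $\partial_QF\simeq c^2q_x+3cs^2q_x^2/2$. The even part of $-\partial_QF^{-1}$ is
\begin{equation}
\frac{3cs^2q_x^2}{2F_0^2}-\frac{c^3s^2q_x^4}{F_0^3}.
\end{equation}
Integration gives, to logarithmic accuracy,
\begin{equation}\label{eq:D2d}
D=\frac{3ng_{\rm IB}^2\,cs^2(\eta-1)}{2\pi\eta^{1/2}(\eta-s^2)^{5/2}}\,\ln\xi ,
\end{equation}
which is nonzero throughout the plane-wave phase.

\section{Bipolarons}
\label{sec:bip}

The two-polaron continuum is lowest at total momentum $2\bm p_*$. At this momentum, with the energy $E_B$ measured from the continuum edge, the relative motion obeys
\begin{equation}\label{eq:schr}
\left[-\frac{\partial_x^2}{M_x}-\frac{\nabla_\perp^2}{M_\perp}+V(\bm r)\right]\psi=E_B\psi ,
\end{equation}
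where $M_x$ and $M_\perp$ are the polaron effective masses.

At weak coupling, where $M_x=M_\perp=M$, SOC always strengthens the binding. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:K}) give
\begin{equation}
V(\bm q)\le-\frac{2ng_0^2}{\mathcal K_{11}}\le-\frac{2ng_0^2}{\varepsilon_q+2gn}\equiv V_Y(\bm q),
\end{equation}
and the second inequality is strict for $q_x\neq0$, $g_0\ne0$. Here $V_Y$ is the Yukawa interaction without SOC. It is negative, so its ground state is positive in momentum space. Using that state as a trial function shows that whenever $V_Y$ binds, $V$ binds strictly more deeply.

In three dimensions the $r^{-3}$ tail leaves the number of bipolarons finite, but it changes their scattering threshold. The Born amplitude of Eq.~(\ref{eq:smallq}) remains angle dependent as $k\to0$. Identical fermionic polarons therefore retain a finite elastic cross section at zero energy, as polar molecules do \cite{bohn}.

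In two dimensions the tail scales like the kinetic energy. After rescaling $x\to x/\sqrt{M_x}$ and $y\to y/\sqrt{M_\perp}$, the large-distance operator in Eq.~(\ref{eq:schr}) is $-\nabla^2+\beta W'(\vartheta)/r^2$, where
\begin{equation}\label{eq:beta}
\begin{gathered}
W(\vartheta)=\frac{\sin\vartheta\cos\vartheta}{\cos^2\vartheta+\gamma^2\sin^2\vartheta},\\
\beta=\frac{M_xD^2}{2\pi\sqrt{\rho_x\rho_\perp}},\qquad
\gamma^2=\frac{\rho_xM_x}{\rho_\perp M_\perp}.
\end{gathered}
\end{equation}
The angular equation is
\begin{equation}\label{eq:hill}
-\Theta''+\beta W'\Theta=\lambda\Theta ,
\end{equation}
with $\Theta(\vartheta+\pi)=\pm\Theta(\vartheta)$ for bosonic and fermionic impurities, respectively. For $\gamma=1$ it reduces to the Mathieu equation encountered in Ref.~\cite{brugger}.

For real $\Theta$, integration by parts gives
\begin{equation}
\oint(\Theta'^2+\beta W'\Theta^2)=\oint\left[(\Theta'-\beta W\Theta)^2-\beta^2W^2\Theta^2\right].
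\end{equation}
Since $W$ has period $\pi$ and zero mean, $\Theta=\exp(\beta\int^\vartheta W)$ is an admissible bosonic function, and it annihilates the first square. Using also $|W|\le1/2\gamma$, we find for the lowest bosonic eigenvalue
\begin{equation}\label{eq:lam}
-\frac{\beta^2}{4\gamma^2}\le\lambda_B<0\qquad\text{for every }\beta>0 .
\end{equation}
For small $\beta$, second-order perturbation theory gives $\lambda_B\simeq-\beta^2\overline{W^2}=-\beta^2/[2\gamma(1+\gamma)^2]$, where the bar denotes the angular average. For fermions, the trial function $\sin\vartheta$ and the average $\overline{W\sin2\vartheta}=(1+\gamma)^{-2}$ give
\begin{equation}\label{eq:lamF}
\lambda_F\le1-\frac{2\beta}{(1+\gamma)^2}.
\end{equation}

Any negative eigenvalue $\lambda=-\zeta^2$ implies infinitely many bound states. For $f=\Theta(\vartheta)\,a(\ln r)$ the energy in the tail is proportional to
\begin{equation}\label{eq:trial}
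\int dt\,[a'(t)^2-\zeta^2a(t)^2],
\end{equation}
which is negative if $a$ is a sufficiently wide bump. Translates of $a$ give infinitely many such functions with disjoint supports at arbitrarily large $r$. There the short-distance interaction and any $o(r^{-2})$ corrections cannot change the sign.

Suppose that exactly one channel of the given parity is attractive, as holds for bosons at small $\beta$. Its decaying radial solution is $K_{i\zeta}(kr)$ with $k=|E_B|^{1/2}$, which behaves as $\sin(\zeta\ln kr+\text{const})$ for $kr\ll1$. The other channels decouple as $k\to0$. Matching to an energy-independent phase at short distance gives
\begin{equation}\label{eq:tower}
E_B^{(j+1)}/E_B^{(j)}\to e^{-2\pi/\zeta}\qquad(j\to\infty).
\end{equation}
Bosonic polarons thus form a geometric tower for every $D\neq0$, and fermionic polarons have infinitely many bound states whenever $\beta>(1+\gamma)^2/2$. Unlike the Efimov effect \cite{braaten}, this requires no resonance. The velocities in the shallow states scale as $1/r$, so the corrections listed in Sec.~\ref{sec:strong} vanish along the tower.

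At weak coupling, Eq.~(\ref{eq:D1}) gives
\begin{equation}\label{eq:betaweak}
\beta=\frac{Mn(g_\uparrow-g_\downarrow)^2s^4}{8\pi c},\qquad\gamma=c .
\end{equation}
For small $\beta$ the levels are exponentially far apart. Heavy impurities, a dense condensate, or $\Omega$ near $4E_r$ bring them closer together. Beyond Eq.~(\ref{eq:schr}), excited bipolarons can decay to deeper ones by emitting phonons. As for Efimov trimers in the presence of deep dimers \cite{braaten}, we expect widths proportional to $|E_B^{(j)}|$, but we have not calculated them.

\section{Binding with retardation}
\label{sec:proof}

We now establish the absence of a binding threshold without the static approximation and without effective field theory. Consider $N_I$ impurities in two dimensions with the Fr\"ohlich Hamiltonian
\begin{equation}\label{eq:H}
\begin{split}
H_{N_I}={}&\sum_j\frac{\bm p_j^2}{2M}+\sum_{i<j}U(\bm r_i-\bm r_j)+H_f\\
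&+\sum_{j,\nu}\int_{\bm q}w(q)v_\nu(\bm q)\left(e^{i\bm q\cdot\bm r_j}\alpha_{\nu\bm q}+{\rm H.c.}\right),
\end{split}
\end{equation}
where $H_f=\sum_\nu\int_{\bm q}E_\nu\alpha^\dagger_{\nu\bm q}\alpha_{\nu\bm q}$. The form factor $w$ is real, smooth and supported in $q\le\Lambda$, with $w(0)=1$. The direct interaction $U\ge0$ has finite range and may contain a hard core. Let $\mathcal E_{N_I}$ be the bottom of the spectrum.

\emph{Theorem. Let $0<\Omega<4E_r$, $0<gn\le4E_r$, $0<M<\infty$ and $g_\uparrow\ne g_\downarrow$. Then $\mathcal E_2<2\mathcal E_1$ for bosonic or distinguishable impurities. The same holds for identical fermions if $\beta>(1+c)^2/2$, with $\beta$ given by Eq.~(\ref{eq:betaweak}).}

No smallness of the couplings is assumed. The proof dresses the impurities with soft phonons through a coherent state \cite{bloch}, and localizes the rest of each cloud by methods familiar from nonrelativistic quantum electrodynamics \cite{gll,liebloss}.

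By Eqs.~(\ref{eq:lam})--(\ref{eq:trial}), there is a real, smooth, normalized function $f$ of the required parity, compactly supported away from the origin, with
\begin{equation}
I[f]=\int d^2r\left(\frac{|\nabla f|^2}{M}+V_{\rm tail}f^2\right)<0 .
\end{equation}
Put $f_L(\bm r)=f(\bm r/L)/L$. It suffices to show that, as $L\to\infty$,
\begin{equation}\label{eq:goal}
\mathcal E_2\le2\mathcal E_1+I[f]/L^2+o(L^{-2}).
\end{equation}
We suppress the branch index and absorb $w$ into $v$. By Sec.~\ref{sec:bec}, $bq\le E\le C(1+q^2)$ for some $b>0$, and for $q\le\Lambda$ and $k\ge1$,
\begin{equation}\label{eq:sym}
v^2\le CE,\quad|\partial^kE|\le Cq^{1-k},\quad|\partial^kv|\le Cq^{-k}.
\end{equation}
Constants $C$ may depend on $k$ but not on $L$. Set $\sigma=L^{-3/4}$, and call a quantity negligible if it decays faster than every power of $L$.

\emph{Step 1: soft and hard excitations.} Choose smooth functions of $q/\sigma$ with $\chi_<^2+\chi_>^2=1$, such that $\chi_<=1$ for $q\le\sigma$ and $\chi_<=0$ for $q\ge2\sigma$. Adding an uncoupled copy of the field does not change $\mathcal E_{N_I}$. After a rotation of the two copies at each $\bm q$, the impurities couple to two independent fields, with vertices $v_<=\chi_<v$ and $v_>=\chi_>v$. Let $\mathcal E_>$ be the one-impurity ground-state energy with the hard field alone. Completing the square for the soft field gives
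\begin{equation}\label{eq:low}
\mathcal E_1\ge\mathcal E_>-\mathcal S,\qquad\mathcal S=\int_{\bm q}v_<^2/E .
\end{equation}

\emph{Step 2: the hard cloud.} In the frame of the impurity \cite{llp}, the Hamiltonian at total momentum $\bm P$ is
\begin{equation}
H_{\bm P}=\frac{(\bm P-\bm P_f)^2}{2M}+H_f+\int_{\bm q}v_>(\alpha_{\bm q}+\alpha_{\bm q}^\dagger),
\end{equation}
where $\bm P_f$ is the field momentum, and $\mathcal E_>=\inf_{\bm P}\inf{\rm spec}\,H_{\bm P}$. Choose $\bm P$ and a normalized state $\Phi$ in the spectral subspace $H_{\bm P}\le\mathcal E_>+L^{-3}$. We may assume that $\Phi$ contains only excitations with $\sigma\le q\le\Lambda$, because the others are uncoupled and have positive energy. Minimizing $\langle H_{\bm P'}\rangle\ge\mathcal E_>$ over $\bm P'$ gives, in any normalized state,
\begin{equation}\label{eq:vel}
|\langle\bm P-\bm P_f\rangle|^2\le2M\langle H_{\bm P}-\mathcal E_>\rangle .
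\end{equation}
Together with $|\bm P_f|\le H_f/b$, this shows that $\bm P$ is bounded uniformly in $L$.

The commutation relation $\alpha_{\bm q}H_{\bm P}=(H_{\bm P-\bm q}+E)\alpha_{\bm q}+v_>$, applied repeatedly, gives
\begin{equation}\label{eq:pull}
\alpha_{\bm q}\Phi=-v_>(\bm q)\sum_{m\ge0}R_{\bm q}^{m+1}(H_{\bm P}-\mathcal E_>)^m\Phi ,
\end{equation}
with $R_{\bm q}=[H_{\bm P-\bm q}+E(\bm q)-\mathcal E_>]^{-1}$. On the support of $v_>$ we have $\|R_{\bm q}\|\le1/b\sigma$, so the series converges geometrically. The bound $(\bm P-\bm q-\bm P_f)^2/2M\le R_{\bm q}^{-1}+C$ and Eq.~(\ref{eq:sym}) imply
\begin{equation}
\|R_{\bm q}^{1/2}(\partial^kR_{\bm q}^{-1})R_{\bm q}^{1/2}\|\le C\sigma^{-k}.
\end{equation}
Each $\bm q$ derivative of Eq.~(\ref{eq:pull}) therefore costs at most a factor $C/\sigma$:
\begin{equation}\label{eq:decay}
\|\partial^k\alpha_{\bm q}\Phi\|\le C\sigma^{-1-k}.
\end{equation}
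By Parseval's identity, the mean number of excitations farther than $\ell/2$ from the impurity is at most $C\sigma^{-2}(\sigma\ell)^{-2k}$ for every $k$. We take $\ell$ to be one third of the distance from the origin to the support of $f_L$. Then $\sigma\ell\propto L^{1/4}$, and this number is negligible.

\emph{Step 3: truncating the cloud.} Let $\Gamma$ multiply the wave function of each excitation by a smooth function of position, varying on the scale $\ell$ and taking values in $[0,1]$. It equals one within distance $\ell/2$ and zero beyond $\ell$. By Step 2, $\|(1-\Gamma)\Phi\|$ is negligible.

To control the energy as well, let $N$ be the number of excitations. On the modes present in $\Phi$ we have $H_{\bm P}+C\ge b\sigma N/2$, and the coupling changes $N$ by one with a matrix element $O(\sqrt{N+1})$. Commuting $N^{k/2}$ through $H_{\bm P}$ then gives, by induction on $k$, the bound $\langle N^k\rangle\le C\sigma^{-k}$ throughout the spectral subspace. Define
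\begin{equation}
B=\Big[1+\int_{\bm q}(1+q^2)\alpha^\dagger_{\bm q}\alpha_{\bm q}\Big]^2,
\end{equation}
so that $\pm H_{\bm P}\le CB$. Since $\Phi$ has bounded momenta and the cutoff has bounded derivatives, both $\|B\Phi\|$ and $\|B\Gamma\Phi\|$ are at most $C\|(N+1)^2\Phi\|\le C\sigma^{-2}$. Hence
\begin{equation}
\|B^{1/2}(1-\Gamma)\Phi\|^2\le\|(1-\Gamma)\Phi\|\,\|B(1-\Gamma)\Phi\|
\end{equation}
is negligible. The state $\tilde\Phi=\Gamma\Phi/\|\Gamma\Phi\|$ therefore has $\langle H_{\bm P}\rangle=\mathcal E_>+O(L^{-3})$ and, by Eq.~(\ref{eq:vel}), $\langle\bm P-\bm P_f\rangle=O(L^{-3/2})$.

\emph{Step 4: the pair.} With $\bm r=\bm r_1-\bm r_2$, take the trial state
\begin{equation}
\Psi=f_L(\bm r)\,e^{i\bm P\cdot(\bm r_1+\bm r_2)}\,\tilde\Phi_{\bm r_1}\otimes\tilde\Phi_{\bm r_2}\otimes|z\rangle ,
\end{equation}
multiplied by an arbitrarily wide real envelope for the center of mass. Here $\tilde\Phi_{\bm r_j}$ is the truncated cloud translated to $\bm r_j$. The two clouds occupy disjoint disks, so their product is a normalized state of the hard field. The soft field is in the coherent state with amplitude
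\begin{equation}
z(\bm q)=-(v_</E)\left(e^{-i\bm q\cdot\bm r_1}+e^{-i\bm q\cdot\bm r_2}\right).
\end{equation}
The state $\Psi$ has the exchange symmetry of $f$, and $U$ vanishes on its support for large $L$.

Because $f$ is real, the impurities and the hard field contribute
\begin{equation}\label{eq:hard}
2\mathcal E_>+\int d^2r\,|\nabla f_L|^2/M+O(L^{-3}),
\end{equation}
plus cross terms between the two clouds. The cross terms are $\int_{\bm q}E|\tilde z|^2e^{i\bm q\cdot\bm r}$ and $\int_{\bm q}v_>\tilde z\,e^{\pm i\bm q\cdot\bm r}$ and their conjugates, with $\tilde z=\langle\tilde\Phi|\alpha_{\bm q}|\tilde\Phi\rangle$. Step 3 allows us to replace $\tilde\Phi$ by $\Phi$ at negligible cost. By Eq.~(\ref{eq:decay}), each integration by parts in $\bm q$ then gains a factor $1/\sigma r=O(L^{-1/4})$, so the cross terms are negligible.

The position dependence of $|z\rangle$ adds to the kinetic energy. Its derivative is controlled by
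\begin{equation}
\int_{\bm q}|\nabla_jz|^2\le C\sigma^3,\qquad
\Big|\int_{\bm q}z^*\nabla_jz\Big|\le C\sigma^2 ,
\end{equation}
which follow from $v^2/E^2\le C/q$. The second quantity enters squared, or multiplied by $\langle\bm P-\bm P_f\rangle$. The added energy is thus $O(\sigma^3+\sigma^4+\sigma^2L^{-3/2})=O(L^{-9/4})$.

Finally, by Eq.~(\ref{eq:modesum}), the energy of the soft field including its coupling is exactly
\begin{equation}
-2\mathcal S+\int_{\bm q}\chi_<^2w^2V(\bm q)\,e^{i\bm q\cdot\bm r}.
\end{equation}
We average the last term with $f_L^2$ and substitute $\bm q=\bm k/L$. The function $V$ is bounded, the Fourier transform of $f^2$ is integrable, and $\sigma L\to\infty$. Dominated convergence and Eq.~(\ref{eq:smallq}) then give $L^{-2}\int V_{\rm tail}f^2+o(L^{-2})$. The constant in Eq.~(\ref{eq:smallq}) drops out because $f$ vanishes near the origin. Adding Eq.~(\ref{eq:hard}) and using Eq.~(\ref{eq:low}) yields Eq.~(\ref{eq:goal}), which proves the theorem.

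\section{Summary}
\label{sec:sum}

We have shown that a polaron at rest in a spin-orbit coupled BEC is a hydrodynamic dipole. The induced interaction consequently decays as $r^{-3}$ in three dimensions and as $r^{-2}$ in two, with a strength fixed by the single-polaron derivative in Eq.~(\ref{eq:D}). We evaluated this moment for spin-dependent and spin-independent couplings. We also found that, in the latter case, the roton minima of the two-band interaction are exactly degenerate with the minimum at zero momentum. In two dimensions the tail gives an infinite tower of bosonic bipolarons at any nonzero dipole moment, and infinitely many fermionic ones above an explicit strength.

These results have different standing. The interaction in Sec.~\ref{sec:weak} is exact to second order within Bogoliubov theory. The tail at arbitrary coupling follows from effective field theory under the assumptions of Sec.~\ref{sec:strong}, and the tower is a property of the resulting Schr\"odinger equation. The binding theorem is rigorous for the Hamiltonian in Eq.~(\ref{eq:H}). We have not addressed the short-distance structure at resonance, where the double-peaked states of Ref.~\cite{yang} occur, or the lifetimes of excited bipolarons. Since $D$ is a single-impurity property, it could be obtained from the shift of the polaron line with condensate momentum, which would determine the tail without a two-impurity measurement.

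\begin{thebibliography}{99}
\bibitem{jorgensen} N. B. J{\o}rgensen \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055302 (2016).
\bibitem{hu} M.-G. Hu \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055301 (2016).
\bibitem{paredes} R. Paredes, G. Bruun, and A. Camacho-Guardian, Phys. Rev. A \textbf{110}, 030101 (2024).
\bibitem{camacho} A. Camacho-Guardian, L. A. Pe\~na Ardila, T. Pohl, and G. M. Bruun, Phys. Rev. Lett. \textbf{121}, 013401 (2018).
\bibitem{naidon} P. Naidon, J. Phys. Soc. Jpn. \textbf{87}, 043002 (2018).
\bibitem{drescher} M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A \textbf{107}, 063301 (2023).
\bibitem{fujii} K. Fujii, M. Hongo, and T. Enss, Phys. Rev. Lett. \textbf{129}, 233401 (2022).
\bibitem{hiyane} H. Hiyane and H. Tajima, arXiv:2608.23954.
\bibitem{lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{wang} J. Wang, X.-J. Liu, and H. Hu, Phys. Rev. Lett. \textbf{123}, 213401 (2019).
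\bibitem{yang} Z. Yang, S. Ding, and Q. Zhu, arXiv:2501.16657.
\bibitem{bbp} J. Bardeen, G. Baym, and D. Pines, Phys. Rev. \textbf{156}, 207 (1967).
\bibitem{pershoguba} S. S. Pershoguba, K. Bj\"ornson, A. M. Black-Schaffer, and A. V. Balatsky, arXiv:1505.01672.
\bibitem{malshukov} A. G. Mal'shukov, arXiv:1804.10756.
\bibitem{lu} Y. Lu, I. V. Tokatly, and F. S. Bergeret, arXiv:2307.10723.
\bibitem{kuchiev} M. Yu. Kuchiev and O. P. Sushkov, Physica C \textbf{218}, 197 (1993).
\bibitem{brugger} C. Br\"ugger, F. K\"ampfer, M. Moser, M. Pepe, and U.-J. Wiese, Phys. Rev. B \textbf{74}, 224432 (2006).
\bibitem{zhang} Y.-C. Zhang, Z.-Q. Yu, T. K. Ng, S. Zhang, L. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{94}, 033635 (2016).
\bibitem{martone} G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{86}, 063621 (2012).
\bibitem{zheng} W. Zheng, Z.-Q. Yu, X. Cui, and H. Zhai, J. Phys. B \textbf{46}, 134007 (2013).
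\bibitem{liang} L. Liang and P. T\"orm\"a, arXiv:1903.08182.
\bibitem{schecter} M. Schecter and A. Kamenev, Phys. Rev. Lett. \textbf{112}, 155301 (2014).
\bibitem{bohn} J. L. Bohn, M. Cavagnero, and C. Ticknor, New J. Phys. \textbf{11}, 055039 (2009).
\bibitem{braaten} E. Braaten and H.-W. Hammer, Phys. Rep. \textbf{428}, 259 (2006).
\bibitem{bloch} F. Bloch and A. Nordsieck, Phys. Rev. \textbf{52}, 54 (1937).
\bibitem{gll} M. Griesemer, E. H. Lieb, and M. Loss, Invent. Math. \textbf{145}, 557 (2001).
\bibitem{liebloss} E. H. Lieb and M. Loss, Adv. Theor. Math. Phys. \textbf{7}, 667 (2003).
\bibitem{llp} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).
\end{thebibliography}

\end{document}
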